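# Variational complex diffusion Monte Carlo method: bounds beyond the fixed phase for 2D electrons and anyons and for particles in a convex well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a complex diffusion Monte Carlo method in which the walkers carry a phase but keep positive weights. The mean square of this phase gives a correction to the fixed-phase energy. We prove that the corrected energy is an upper bound for fermions, bosons and anyons in any magnetic field. It lies strictly below the fixed-phase energy unless the fixed-phase state already solves the Schrödinger equation, and its variance has no exponential growth. For $N$ particles in a convex well and a weak field $b$ we also prove a lower bound. The error is $O(Nb^4)$ uniformly in $N$, while the fixed-phase error can be of order $Nb^2$.

## 1. Introduction

Electrons in a magnetic field and anyons have ground states that cannot be made real. Diffusion Monte Carlo (DMC) needs a positive weight, so it does not apply to them directly.

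The standard remedy is the fixed-phase method of Ortiz, Ceperley and Martin [1]. It takes the phase from a trial function, simulates the modulus, and gives an upper bound $E_{FP}$. The equation for the phase was written down in [1], but the method does not solve it. Releasing the phase [2] removes the bias at the price of a statistical error that is exponential in time and particle number. Self-healing DMC [3] improves the trial function within a chosen basis, at a cost proportional to the number of degrees of freedom of the phase.

Abdullaev, Musakhanov and Nakamura [4] proposed to simulate both modulus and phase in their Complex DMC (CDMC). They average either the whole phase factor, as in phase release, or only the factor from the last time step. They give no error bound, and the results are not variational. For two fermions in a parabolic well they obtain $1.842\,\hbar\omega_0$, against the exact $3\hbar\omega_0$.

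Here we keep the phase-carrying walkers of [4] but average the *square* of the phase. Replacing a phase factor by its low cumulants is a known approximation in lattice field theory [5], where the truncation error is not controlled. The phase variance is also known to give the zero-field response of bosons [6,7]. The bound on the free energy derived from it in [7] covers a range of fields that shrinks as $N$ grows or the temperature falls. We show that on fixed-phase paths the second moment gives a variational bound for every field, statistics and $N$.

Section 2 proves this bound, its strict improvement on $E_{FP}$, and a variance estimate. It uses the Kipnis–Varadhan variance formula [8] and the Lyons–Zheng time-reversal decomposition [9]. The long-time variance of line integrals along a diffusion was studied in [10], and gauge-optimized trial functions are a known source of magnetic eigenvalue bounds [11]. Section 3 proves that in a convex well and a weak field the correction removes the whole leading part of the fixed-phase bias, uniformly in $N$. It adapts the Helffer–Sjöstrand representation [12] to two-forms. All results are analytical, and no simulations are reported.

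## 2. Ground state of 2D electrons and anyons in a magnetic field

We put $\hbar=2M=1$ and $x=(r_1,\dots,r_N)\in\mathbb R^d$, $d=2N$. The Hamiltonian is
$$
H=(-i\nabla+\mathcal A)^2+V,\qquad 
\mathcal A_j=b\,\hat z\times r_j+\nu\sum_{k\ne j}\frac{\hat z\times (r_j-r_k)}{|r_j-r_k|^2}. \tag{1}
$$
More generally, $\mathcal A$ may be any real permutation-covariant field that is smooth where no two particles coincide. The potential $V$ is symmetric, smooth on the same set, bounded below, and tends to infinity with $|x|$. This includes the parabolic well with Coulomb repulsion. We take the Friedrichs extension on symmetric or antisymmetric functions and call its lowest energy $E_0$.

Let $\Psi_T=|\Psi_T|e^{i\phi}$ be a smooth trial function of the required symmetry. Let $\Omega$ be the set where no particles coincide and $\Psi_T\neq0$. We assume that $\Omega$ is connected, as it is when the zeros of $\Psi_T$ are vortices of codimension two. On $\Omega$ we introduce
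$$
a=\mathcal A+\operatorname{Im}\frac{\nabla\Psi_T}{\Psi_T},\qquad H_{FP}=-\Delta+V+|a|^2, \tag{2}
$$
again with the Friedrichs extension. The normalized ground state $f$ of $H_{FP}$ is smooth, positive and symmetric, and its energy is $E_{FP}$. We write $\langle\cdot\rangle$ for the mean with density $\rho=f^2$.

The operator $\mathcal L=f^{-1}(H_{FP}-E_{FP})f$ has the Dirichlet form $\langle|\nabla u|^2\rangle$, and $-\mathcal L$ generates the diffusion
$$
dX_s=2\nabla\ln f(X_s)\,ds+\sqrt2\,dW_s,\qquad X_0\sim\rho. \tag{3}
$$
Since $\mathcal L1=0$, this process never leaves $\Omega$, and it is stationary and reversible [13]. Along its paths we define
$$
\Theta_t=\int_0^t a(X_s)\circ dX_s,\qquad I_t=\int_0^t|a(X_s)|^2ds, \tag{4}
$$
where $\circ$ denotes the Stratonovich integral. Phase release averages $e^{I_t+i\Theta_t}$. We use instead
$$
E(t)=E_{FP}+\mathbb E Z_t,\qquad Z_t=\frac{\Theta_t^2-2I_t}{2t}. \tag{5}
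$$

The algorithm does not require $f$ to be known.

1. Run fixed-phase DMC with drift $2\nabla\ln|\Psi_T|$ and branching rate given by $\operatorname{Re}(H\Psi_T/\Psi_T)$. This gives $E_{FP}$.
2. After equilibration, set $\Theta=I=0$ on every walker.
3. During a window of length $t$, at each move $x\to x'$ with time step $\tau$, add $a(\frac{x+x'}2)\cdot(x'-x)$ to $\Theta$ and $\tau|a(x)|^2$ to $I$. Copies of a walker inherit both numbers.
4. Freeze $\Theta$ and $I$ and continue the run, as in forward walking.
5. Average $Z_t$ over the walkers and add the result to $E_{FP}$.

By the Feynman–Kac formula, the ancestral paths in the window have the law (3) in the usual limits of small step, large population and long projection. Reptation [14] samples the same law. Our statements concern this law, and we do not analyse time-step or population errors.

Let $\gamma$ be the gap of $H_{FP}$ on symmetric functions, and put
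$$
\Lambda=E_{FP}-\inf\operatorname{spec}(-\Delta+V),\qquad
R=\sup_{u}\big\{-2\langle a\cdot\nabla u\rangle-\langle|\nabla u|^2\rangle\big\}, \tag{6}
$$
where $u$ runs over real functions in $C_c^\infty(\Omega)$. Note that $0\le R\le\langle|a|^2\rangle\le\Lambda$.

**Theorem 1.** *The following hold for every such trial function and every $t>0$.*

*(a) $E(t)$ decreases from $E_{FP}$ at $t=0^+$ to $E_\infty=E_{FP}-R$, and*
$$
E_0\le E_\infty\le E(t)\le E_{FP},\qquad E(t)-E_\infty\le \frac{R}{\gamma t}. \tag{7}
$$

*(b) $E(t)<E_{FP}$ unless $fe^{i\phi}$ solves $H\Psi=E_{FP}\Psi$ in $\Omega$.*

*(c) $(\mathbb EZ_t^2)^{1/2}\le7\Lambda+10/t$.*

*Proof.* We first show that $E_0\le E_{FP}-R$. The functional in (6) is concave and permutation invariant, so we may take $u$ symmetric. For real, symmetric, normalized $\chi\in C_c^\infty(\Omega)$, the state $\chi e^{i(\phi+u)}$ is admissible and has energy
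$$
\int|\nabla\chi|^2+(V+|a+\nabla u|^2)\chi^2 .
$$
Let $\chi\to f$ in the form norm of $H_{FP}$. The function $2a\cdot\nabla u+|\nabla u|^2$ is bounded, so the energy tends to $E_{FP}+2\langle a\cdot\nabla u\rangle+\langle|\nabla u|^2\rangle$. Optimizing over $u$ gives the claim.

We next compute $\mathbb EZ_t$. Converting (4) to Itô form gives $\Theta_t=M_t+Y_t$, where
$$
M_t=\sqrt2\int_0^ta\cdot dW,\qquad Y_t=\int_0^tw(X_s)\,ds,\qquad w=\rho^{-1}\nabla\cdot(\rho a).
$$
Reversal of the path on $[0,t]$ preserves its law, changes the sign of $\Theta_t$, and leaves $Y_t$ unchanged. If $M_t^*$ is the value of $M_t$ on the reversed path, then
$$
\Theta_t=\tfrac12(M_t-M_t^*),\qquad Y_t=\tfrac12(M_t+M_t^*). \tag{8}
$$
Thus $\Theta_t$ and $Y_t$ are square integrable and orthogonal. Since $\mathbb EM_t^2=2\,\mathbb EI_t=2t\langle|a|^2\rangle$, we obtain
$$
\mathbb EZ_t=-\frac{\mathbb EY_t^2}{2t},\qquad \mathbb EY_t^2\le2t\langle|a|^2\rangle. \tag{9}
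$$

Let $\Pi$ be the orthogonal projection in $L^2(\rho;\mathbb R^d)$ onto the closure of the gradients of functions in $C_c^\infty(\Omega)$. Then $R=\langle|\Pi a|^2\rangle$. The map $\nabla u\mapsto\mathcal L^{1/2}u$ extends to an isometry on this closure. Let $\xi$ be the image of $\Pi a$. It is symmetric, orthogonal to the constants, and satisfies
$$
\langle\xi^2\rangle=R,\qquad\langle a\cdot\nabla u\rangle=\langle\xi\,\mathcal L^{1/2}u\rangle .
$$

Keep the process fixed and suppose for a moment that the field $a$ has compact support in $\Omega$. Then $w=-\mathcal L^{1/2}\xi$, and the spectral theorem gives
$$
\frac{\mathbb EY_t^2}{2t}=\frac1t\int_0^t(t-s)\langle w\,e^{-s\mathcal L}w\rangle\,ds=\langle\xi\,m(t\mathcal L)\,\xi\rangle,\qquad m(y)=1-\frac{1-e^{-y}}y. \tag{10}
$$
Both $\xi$ and $Y_t$ depend linearly and continuously on $a\in L^2(\rho)$, the latter by (9). Hence the first and last members of (10) agree without the support condition. The function $m$ increases from $0$ to $1$, and $1-m(y)\le1/y$. This proves (a).

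Since $m(y)>0$ for $y>0$, the equality $E(t)=E_{FP}$ forces $\xi=0$, and hence $w=0$. A direct calculation gives $(H-E_{FP})fe^{i\phi}=-iw\,fe^{i\phi}$ in $\Omega$, which proves (b).

For (c), note that $\mathcal L-\min(|a|^2,n)\ge-\Lambda$ for every $n$. The Feynman–Kac formula and monotone convergence give $\mathbb Ee^{I_t}\le e^{\Lambda t}$. Therefore $\mathbb P(I_t>\Lambda t+s)\le e^{-s}$, and $\|I_t\|_2\le\Lambda t+\sqrt2$.

The quadratic variation of $M_t$ is $2I_t$, and $M_t^2$ is a submartingale. After localization, Itô's formula gives $\mathbb EM_t^4\le12\,\mathbb E(M_t^2I_t)$. With (8) and the Cauchy–Schwarz inequality,
$$
\|\Theta_t\|_4^2\le\|M_t\|_4^2\le12\|I_t\|_2 .
$$
Hence $\|Z_t\|_2\le7\|I_t\|_2/t\le7\Lambda+10/t$. ∎

Thus a window $t=\Lambda/(\gamma\delta)$ and $(7\Lambda+10/t)^2/\delta^2$ independent paths determine $R$ with bias and standard error at most $\delta$. A shorter window still gives an upper bound. The singularities of $a$ at vortices and at anyon collisions need no cutoff. By comparison, the modulus of the released-phase weight has mean at least $e^{t\langle|a|^2\rangle}$, while the signal is at most $e^{t(E_{FP}-E_0)}$.

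Since $\mathbb E\Theta_t=0$, the corrections of independent subsystems add, so the method is size-extensive. By (6), $E_\infty$ is the best energy obtainable with the modulus $f$ by adding a single-valued $N$-body phase to $\phi$. No parametrization of that phase is needed.

## 3. Ground state for $N$ particles in a convex well

We now bound the remaining error. Let the particles be bosons or distinguishable, and let $\mathcal A$, $V$ and $\phi$ be smooth on all of $\mathbb R^d$. Section 2 then applies with $\Omega=\mathbb R^d$. Put
$$
U=V+|a|^2,\qquad B_{jk}=\partial_ja_k-\partial_ka_j .
$$
The field $B$ need not be uniform. We write $\|\cdot\|$ for the operator norm of a matrix and $\|\cdot\|_F$ for the Frobenius norm, and sum over repeated indices.

We assume that $\nabla a$ and $\nabla^2U$ are bounded and that $\nabla^2U\ge2\kappa^2$ with $\kappa>0$. We set
$$
\eta=\frac{\sup\|B\|}{2\kappa}.
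$$
Let $\theta$ be the mean-zero solution of $\mathcal L\theta=w$, constructed below. It is the optimal phase correction. It is also the mean phase of walkers started at $x$, because $\mathbb E_x\Theta_t=\theta(x)-e^{-t\mathcal L}\theta(x)\to\theta(x)$.

**Theorem 2.** *(a) If $\|\nabla^2\theta\|\le\varepsilon\kappa$ everywhere and $\eta+\varepsilon<1$, then*
$$
0\le E_\infty-E_0\le(\eta+\varepsilon)^2\,(E_{FP}-E_0). \tag{11}
$$

*(b) Suppose instead that $\|\nabla a\|\le b\le\kappa/2$ and, for all $x,y$,*
$$
\|\nabla a(x)-\nabla a(y)\|_F\le b'|x-y|,\qquad\|\nabla^2U(x)-\nabla^2U(y)\|_F\le L|x-y| .
$$
*Then*
$$
0\le E_\infty-E_0\le\frac{\Gamma^2}2,\qquad 
\Gamma=\frac b\kappa\left[3\langle|a|^2\rangle^{1/2}+\sqrt d\left(\frac{5b'}{6\kappa}+\frac{Lb}{18\kappa^3}\right)\right]. \tag{12}
$$

*(c) Under the hypotheses of (b), the fixed-phase energy for the phase $\phi+\theta$ exceeds $E_0$ by at most $2(b/\kappa)^2\Gamma^2$.*

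*Proof.* The left inequalities follow from Theorem 1. The idea for the others is to write the conserved current as the divergence of an antisymmetric matrix field whose norm is bounded independently of $d$.

*Step 1: convexity.* Write $f=e^{-\Phi}$ and $K=\nabla^2\Phi$. The Brascamp–Lieb theorem [15, Theorem 6.1] states that the ground state of $-\Delta+\kappa^2|x|^2+{}$(a convex function) is $e^{-\kappa|x|^2/2}$ times a log-concave function. Hence $K\ge\kappa$.

The matrix $K$ is also bounded above. Indeed, with a Brownian bridge $\beta_s$,
$$
f(x)=\text{const}\int dy\,f(y)\,e^{-|x-y|^2/4}\;\mathbb E\exp\Big(-\int_0^1U\big((1-s)x+sy+\beta_s\big)\,ds\Big).
$$
After multiplication by $e^{C|x|^2/2}$, with $C$ large and fixed, every integrand is log-convex in $x$. The integral is then log-convex too, so $K\le C$.

For $G\ge0$ with $\langle G^2\rangle=1$, put $T=\langle|\nabla G|^2\rangle$. Since $-\nabla^2\ln\rho\ge2\kappa$, the logarithmic Sobolev and Talagrand inequalities [16] bound the Wasserstein distance by $W_2(G^2\rho,\rho)\le\sqrt T/\kappa$. So for any scalar or vector function $u$ with Lipschitz constant $c$,
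$$
|\langle G^2u\rangle-\langle u\rangle|\le\frac c\kappa\sqrt T,\qquad
\langle G^2|u|^2\rangle^{1/2}\le\langle|u|^2\rangle^{1/2}+\frac c\kappa\sqrt T. \tag{13}
$$

*Step 2: the matrix field.* Let $\partial_j^*=-\partial_j+2\partial_j\Phi$. Then $\mathcal L=\partial_j^*\partial_j$ and $[\partial_k,\partial_j^*]=2K_{jk}$. The operator $\mathcal L$ is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$. The commutator and the bounds on $K$ show that functions in its domain have two derivatives in $L^2(\rho)$, and that $\partial_j^*$ maps $H^1(\rho)$ into $L^2(\rho)$. Define
$$
\alpha=(\mathcal L+2K)^{-1}a,\qquad\omega_{jk}=\partial_j\alpha_k-\partial_k\alpha_j,\qquad\theta=-\partial_j^*\alpha_j,\qquad\tilde a_k=\partial_j^*\omega_{jk}.
$$
All four are smooth by elliptic regularity and lie in $L^2(\rho)$.

The commutator gives $\tilde a=a+\nabla\theta$, and antisymmetry gives $\partial_k^*\tilde a_k=0$. Hence $\mathcal L\theta=w$ and $\nabla\theta=-\Pi a$, so that
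$$
R=\langle|\nabla\theta|^2\rangle,\qquad D:=\langle|\tilde a|^2\rangle=\langle|a|^2\rangle-R .
$$
For every smooth compactly supported vector field $v$, integration by parts gives
$$
\langle\tilde a\cdot v\rangle=\langle\omega_{jk}\,\partial_jv_k\rangle. \tag{14}
$$

Differentiate the equation for $\alpha$ and antisymmetrize. The third derivatives of $\Phi$ cancel, leaving
$$
\mathcal L\omega+2K\omega+2\omega K=B. \tag{15}
$$
The operator on the left is self-adjoint and at least $4\kappa$, so (15) has a unique solution in $L^2(\rho)$. The matrix Feynman–Kac formula gives it as
$$
\omega(x)=\int_0^\infty\mathbb E_x\big[J_tB(X_t)J_t^{\mathsf T}\big]\,dt,\qquad\dot J_t=-2J_tK(X_t),\quad J_0=1 .
$$
Since $\|J_t\|\le e^{-2\kappa t}$, we have the dimension-free bound
$$
\|\omega\|\le\eta/2. \tag{16}
$$

*Step 3: a lower bound without phases.* Any normalized test function can be written as $\Psi=fFe^{i(\phi+\theta)}$, with complex $F\in C_c^\infty(\mathbb R^d)$ and $\langle|F|^2\rangle=1$. With $P=|\tilde a|^2-|a|^2$, its energy is
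$$
E_{FP}+\big\langle|\nabla F|^2+2\tilde a\cdot\operatorname{Im}(\bar F\nabla F)+P|F|^2\big\rangle .
$$
Put $G=|F|$. Where $F\neq0$, write $\nabla F=(F/G)(p+iq)$ with $p=\nabla G$ and $q$ real. Almost everywhere on $\{F=0\}$ we have $\nabla F=0$. By (14) and (16), the middle term equals
$$
4\langle\omega_{jk}p_jq_k\rangle\ge-2\eta\langle|p||q|\rangle .
$$
Also $|p|^2+|q|^2-2\eta|p||q|\ge(1-\eta^2)|p|^2$. Therefore
$$
E_0\ge E_{FP}+g(1-\eta^2),\qquad g(s)=\inf_G\big\{sT+\langle PG^2\rangle\big\}, \tag{17}
$$
where $G$ runs over the moduli of all such $F$.

*Step 4: proof of (a).* We have $P=2\tilde a\cdot\nabla\theta-|\nabla\theta|^2$. Put $S=\langle G^2|\nabla\theta|^2\rangle^{1/2}$. Taking $v=G^2\nabla\theta$ in (14) gives $|\langle G^2\tilde a\cdot\nabla\theta\rangle|\le\eta\sqrt T\,S$. By (13), $S\le\sqrt R+\varepsilon\sqrt T$. Hence
$$
(1-\eta^2)T+\langle PG^2\rangle\ge T-(\eta\sqrt T+S)^2\ge T-\big(\sqrt R+(\eta+\varepsilon)\sqrt T\big)^2\ge-\frac R{1-(\eta+\varepsilon)^2}.
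$$
By (17), $R\ge[1-(\eta+\varepsilon)^2](E_{FP}-E_0)$, which is (11).

*Step 5: Lipschitz estimates.* Assume now the hypotheses of (b). Then $\|B\|\le2b$, so $\eta\le b/\kappa$ and $\|\omega\|\le b/(2\kappa)$.

Let $X$ and $X'$ solve (3) with the same noise, starting from $x$ and $x'$. Then $|X_t-X_t'|\le e^{-2\kappa t}|x-x'|$. For a matrix field $Q$ write $\delta Q=Q(X_t)-Q(X_t')$. Suppose that $Q$ is bounded and that the drift of $\delta Q$ has the form
$$
2K(X_t)\,\delta Q+2\,\delta Q\,K(X_t')-\Sigma_t,\qquad\|\Sigma_t\|_F\le c\,|X_t-X_t'| .
$$
Then $J_t\,\delta Q\,J_t'^{\mathsf T}+\int_0^tJ_s\Sigma_sJ_s'^{\mathsf T}ds$ is a bounded local martingale, hence a martingale. Letting $t\to\infty$ gives
$$
\|Q(x)-Q(x')\|_F\le\frac c{6\kappa}|x-x'|. \tag{18}
$$

Differentiating $|\nabla\Phi|^2-\Delta\Phi=U-E_{FP}$ twice gives $\mathcal LK+2K^2=\nabla^2U$. So (18) applies to $K$ with $\Sigma=\delta(\nabla^2U)$ and $c=L$. By (15) it applies to $\omega$ with
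$$
\Sigma=\delta B-2\,\delta K\,\omega(X')-2\,\omega(X)\,\delta K,\qquad c=2b'+\frac{Lb}{3\kappa^2}.
$$
We also have $\|B\|_F\le2b\sqrt d$ and $\|\omega\|_F\le b\sqrt d/(2\kappa)$. It follows that $h=\frac12\omega_{jk}B_{jk}$ has Lipschitz constant at most
$$
\ell=b\sqrt d\left(\frac{5b'}{6\kappa}+\frac{Lb}{18\kappa^3}\right).
$$

*Step 6: proof of (b) and (c).* Put $D_G=\langle G^2|\tilde a|^2\rangle$. Taking $v=G^2\tilde a$ in (14) gives
$$
|D_G-\langle G^2h\rangle|\le\eta\sqrt{TD_G}.
$$
Letting $G\to1$ through cutoff functions shows that $\langle h\rangle=D$. By (13),
$$
D_G\ge D-\big(\ell/\kappa+\eta\sqrt D\big)\sqrt T .
$$
Here we used $\sqrt{TD_G}\le\sqrt{TD}$ when $D_G\le D$; otherwise the inequality is trivial. Again by (13),
$$
\langle G^2|a|^2\rangle\le\big(\langle|a|^2\rangle^{1/2}+(b/\kappa)\sqrt T\big)^2 .
$$
Subtracting, and using $D\le\langle|a|^2\rangle$, we get $\langle PG^2\rangle\ge-R-\Gamma\sqrt T-(b/\kappa)^2T$. Since $\langle P\rangle=-R$, it follows that for $s>(b/\kappa)^2$
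$$
-R-\frac{\Gamma^2}{4\,(s-b^2/\kappa^2)}\le g(s)\le-R. \tag{19}
$$
Take $s=1-\eta^2$. Because $\eta\le b/\kappa\le1/2$, the denominator is at least $2$, and (17) gives (b).

The fixed-phase energy for the phase $\phi+\theta$ is $E_{FP}+g(1)$. The function $g$ is concave, being an infimum of linear functions. By (19), $g(1)-g(\frac12)\le\Gamma^2$. Hence
$$
g(1-\eta^2)\ge g(1)-2\eta^2\big(g(1)-g(\tfrac12)\big)\ge g(1)-2\eta^2\Gamma^2 ,
$$
and (17) gives (c). ∎

The constants are independent of $N$ for natural interacting systems. Let
$$
V=\sum_jv(r_j)+\sum_{j<k}v_{jk}(r_j-r_k),
$$
with $\nabla^2v\ge2\kappa^2$, convex $v_{jk}$, and all Hessians bounded. Suppose that the Hessians have Frobenius–Lipschitz constants $L_0$ and $L_{jk}$, with $\sum_kL_{jk}\le L_1$ for each $j$. The diagonal and the off-diagonal blocks of the pair part each contribute at most $2L_1$, so $L\le L_0+3L_1$. The interaction need not be weak.

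For a uniform field and a quadratic trial phase, $a$ is linear and $|a|^2$ is a convex quadratic, so $b'=0$ and $L$ is unchanged. If $V$ is even then $\langle a\rangle=0$, and the Poincaré inequality gives $\langle|a|^2\rangle\le db^2/(2\kappa)$. For all $N$ and all $b\le\kappa/2$, (12) becomes
$$
0\le E_\infty-E_0\le N\,\frac{b^4}{\kappa^3}\left(\frac3{\sqrt2}+\frac L{18\kappa^{5/2}}\right)^2. \tag{20}
$$
By part (c), one further fixed-phase run with the simulated phase reduces the error to $O(Nb^6)$. We do not estimate the cost of that second run.

Part (a) is not restricted to weak fields. In the symmetric gauge the term $|a|^2=b^2|x|^2$ increases $\kappa^2$ by $b^2$, so $\eta<1$ at every field strength. Its hypothesis on $\theta$ must be checked separately. For quadratic Hamiltonians and quadratic trial phases, $\theta$ is a quadratic form, so this is a check on one matrix.

As an exactly solvable test, take independent particles in the parabolic well $v=x^2+9y^2$, with $a=b(-y,x)$ for each particle and a real trial function. Put $\kappa_1=\sqrt{1+b^2}$ and $\kappa_2=\sqrt{9+b^2}$. For one particle, $f\propto e^{-(\kappa_1x^2+\kappa_2y^2)/2}$ and $\theta=b\,\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2}\,xy$. Thus
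$$
\frac{E_{FP}}N=\kappa_1+\kappa_2,\qquad\frac RN=\frac{b^2(\kappa_1-\kappa_2)^2}{2\kappa_1\kappa_2(\kappa_1+\kappa_2)},\qquad\frac{E_0}N=\sqrt{16+4b^2}, \tag{21}
$$
where the last value is half the sum of the two normal-mode frequencies. Expansion in $b$ gives
$$
E_{FP}-E_0=N\Big(\tfrac16b^2+O(b^4)\Big),\qquad E_\infty-E_0=N\Big(\tfrac{67}{864}b^4+O(b^6)\Big).
$$
So the order $Nb^4$ in (20) is sharp, and it is two powers of $b$ smaller than the fixed-phase error.

| $b$ | $E_{FP}/N$ | $E_\infty/N$ | $E_0/N$ |
|---|---|---|---|
| 1/4 | 4.0412 | 4.0314 | 4.0311 |
| 1/2 | 4.1594 | 4.1267 | 4.1231 |
| 1 | 4.5765 | 4.5018 | 4.4721 |

*Table 1. Energies per particle, evaluated from the closed formulas (21).*

The method is not exact in general, because a single-valued phase correction cannot move the vortices of the trial function. For example, for free anyons in an isotropic parabolic well, a real trial function leads to the eigenstate $\prod_{j<k}|r_j-r_k|^{\nu}$ times a Gaussian. There $R=0$ whether or not this state is the lowest. For fermions and point anyons we have proved the variational bound, its strictness and the variance estimate, but no analogue of Theorem 2. We also make no comparison with fixed-node energies for real Hamiltonians.
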